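\documentclass[reprint,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title{Billiard-ball paradox for a dispersing wave packet: exact continuum solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the multimode circuit model of the quantum billiard-ball paradox, the average number of times that the ball loops through the time machine diverges in the continuum limit. It has been made finite only by rescaling free parameters, or by altering the interaction or the postselection. Here we show that no such modification is needed once the wave packet is allowed to disperse. We solve the paradox exactly for impenetrable, clock-carrying balls that obey the Schr\"odinger equation in a $(1+1)$-dimensional spacetime with closed timelike curves (CTCs), keeping every class of trajectory. Deutsch's prescription (D-CTCs) has exactly one solution, which is reached from every seed state and has a finite, explicit mean loop count. Postselected teleportation (P-CTCs) converges to a pure state generated by a Fredholm determinant, in which the probability of $k$ loops is at most $\exp[-k^2\ln k+O(k^2)]$. We then consider a fast packet, for which the Fresnel number $F$ of the wormhole takes over the role of the number of modes. The D-CTC mean loop count tends to zero, whereas the P-CTC mean is at most $F/2+O(\ln F)$ and, for $F\ge4$, at least $(\sqrt F-5)/\ln F$.
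\end{abstract}

\maketitle

\section{Introduction}

General relativity admits spacetimes with closed timelike curves (CTCs) \cite{godel,morris}, on which a body can meet its earlier self. The standard test case is the \emph{billiard-ball paradox}, where a ball is knocked into a wormhole by the older copy of itself that has just come out. Classically, one initial condition can then have many self-consistent continuations \cite{friedman,echeverria}. A quantum treatment is expected to assign probabilities to them.

Bishop, Costa and Ralph \cite{bishop21} did this for a ball on classical paths, using an internal clock to count its passages through the wormhole. The same authors then spread the ball over $M$ modes in order to describe a wave packet \cite{bishop22}. They solved the resulting circuit under Deutsch's prescription (D-CTCs) \cite{deutsch} and under postselected teleportation (P-CTCs) \cite{lloyd}. Two difficulties remained. The D-CTC solution is not unique, and in both theories the mean number of loops diverges as $M\to\infty$ unless a regulator is inserted by hand. That model omits dispersion, which its authors speculated to have no effect on the output.

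Here we find that dispersion removes both difficulties. A ball that repeatedly traverses a wormhole of finite width spreads out and eventually misses the entrance. To take this into account, we replace the swap circuit by the Schr\"odinger evolution of impenetrable balls on a line, and solve both theories exactly. The D-CTC solution is unique. The P-CTC solution, with the usual maximally entangled states and full-strength collisions, has a continuum limit. In each case every moment of the loop count is finite, and there is no adjustable parameter. The circuit of Ref.~\cite{bishop22} is the dispersionless lattice version of the same model.

The two prescriptions and earlier work are reviewed in Sec.~\ref{sec:background}, and the model is specified in Sec.~\ref{sec:model}. The D-CTC and P-CTC solutions are derived in Secs.~\ref{sec:D} and \ref{sec:P}. Section~\ref{sec:limit} treats a fast packet, Sec.~\ref{sec:other} discusses confined dispersion and the scope of the results, and Sec.~\ref{sec:conclusion} concludes.

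\section{Background}\label{sec:background}

\subsection{Quantum time travel}

Let a chronology-respecting (CR) system in the state $\sigma$ interact with a chronology-violating (CV) system through a unitary $U$. For D-CTCs, the CV state $\theta$ must be a fixed point of the channel
\begin{equation}
\T[\theta]=\tr_\CR\big[U(\sigma\otimes\theta)U^\dagger\big],
\end{equation}
and the output is $\tr_\CV[U(\sigma\otimes\theta)U^\dagger]$. In the equivalent circuit picture (ECP) \cite{ralph}, one obtains $\theta$ by iterating $\T$ on a seed state. For P-CTCs, a pure input is multiplied by $W=\tr_\CV U$ and then normalised.

Neither rule is automatically meaningful in infinite dimension, since $\T$ need not have a fixed point and the trace defining $W$ need not exist. Tumulka and Weixler \cite{tumulka} proved that a fixed point exists if $\T$ is assumed to preserve suitable bounds on the mean energy and particle number. Their theorem does not give uniqueness.

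\subsection{The quantum billiard-ball paradox}

The circuit of Ref.~\cite{bishop22} has $M$ CR and $M$ CV modes, each of which is empty or holds a clock. The incoming ball exchanges clocks with each occupied CV mode in turn. The probabilities of $k$ loops are
\begin{equation}
\binom Mk g^{M-k}(1-g)^k,\qquad \binom Mk^{2}\Big/\binom{2M}{M}
\label{eq:old}
\end{equation}
for D-CTCs in the ECP and for P-CTCs, respectively. Here $g$ is an arbitrary parameter of the seed, and the means are $M(1-g)$ and $M/2$. Finite limits are obtained there by making $g$ depend on $M$, by giving up maximal entanglement, or by weakening the collisions as $M$ grows. The circuit contains the undisturbed trajectory (class~I) and the self-colliding ones (class~II). It excludes those that enter the wormhole without a collision (class~III).

Among continuum treatments, the closest is that of Politzer \cite{politzer}, whose spacetime we use. He summed over the self-collisions of hard spheres without clocks, in a semiclassical regime where spreading is neglected. The sum over windings of a non-interacting particle is given in Refs.~\cite{politzer,goldwirth}, and the partial trace for free fields was evaluated by Fewster, Higuchi and Wells \cite{fewster}. Recently, Nikitin \cite{nikitin} studied a wave-packet collision in a Bohmian extension of Deutsch's approach, under fast-collision and Gaussian assumptions. To our knowledge, the loop count has not been obtained in either theory with both collisions and dispersion treated exactly.

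\section{Model}\label{sec:model}

\subsection{Impenetrable wave packets}

The wormhole mouths are two copies of the interval $I=(-L/2,L/2)$, at times $0$ and $\Delta t$. Whatever lies in $I$ at time $\Delta t$ re-emerges in $I$ at time $0$. The interval is the CV region, and the half-lines $X_-$ and $X_+$ on its left and right form the CR region. For balls of mass $m$, the only dimensionless parameter of this geometry is the Fresnel number
\begin{equation}
F=\frac{mL^2}{2\pi\hbar\,\Delta t}.
\end{equation}
We set $m=\hbar=\Delta t=1$, so that the free propagator $u$ of one ball has the kernel
\begin{equation}
u(x,y)=(2\pi i)^{-1/2}e^{i(x-y)^2/2}.
\label{eq:u}
\end{equation}
We write $P$ and $P_\pm$ for the projections onto $L^2(I)$ and $L^2(X_\pm)$, and put $Q=P_-+P_+$.

The balls are point-like and cannot pass through one another. A wave function of $n$ balls is therefore defined on $x_1<\dots<x_n$, with Dirichlet conditions where neighbours meet. Extending it antisymmetrically identifies it with a vector in the exterior power $\Lambda^nL^2(\mathbb R)$, on which the evolution is $\Lambda^nu$. This is Girardeau's mapping \cite{girardeau}. We also write $\Lambda(Y)=\bigoplus_n\Lambda^nY$ for any one-ball operator $Y$.

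\subsection{Quantum clocks}

Each ball carries a clock with Hilbert space $\mathcal C$, which evolves by a unitary $R$ during the time $\Delta t$. Let $\phi^{(k)}=R^k\phi$. Following Refs.~\cite{bishop21,bishop22}, we call the clock \emph{orthogonal} if $\dim\mathcal C=N\ge2$, the states $\phi^{(0)},\dots,\phi^{(N-1)}$ are orthonormal, and $R^N$ is a phase. Such a clock counts modulo $N$ and has $\tr R=0$.

The state space of a region $X$, and the evolution on the whole line, are
\begin{align}
\mathcal H(X)&=\bigoplus_{n\ge0}\Lambda^nL^2(X)\otimes\mathcal C^{\otimes n},\\
U&=\bigoplus_{n\ge0}\Lambda^nu\otimes R^{\otimes n}.\label{eq:U}
\end{align}
The $j$th clock belongs to the $j$th ball from the left, and collisions never change this order. The same separation of positions from internal states is familiar for impenetrable spinor gases \cite{deuretzbacher,patu}.

Concatenating ordered configurations gives
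\begin{equation}
\mathcal H(\mathbb R)=\mathcal H(X_-)\otimes\mathcal H(I)\otimes\mathcal H(X_+).
\end{equation}
Spatial states in the three factors combine as $\xi_-\wedge\xi\wedge\xi_+$, in that order. The middle factor is $\mathcal H_\CV$, and $\Omega$ denotes the projection onto its vacuum. The CR input is one ball with clock $\phi$ and an arbitrary normalised wave function $\psi\in L^2(X_-)$. An outgoing clock $\phi^{(k+1)}$ records $k$ loops, because one tick elapses even without time travel.

\subsection{Recovering the multimode circuit}\label{sec:circuit}

These definitions also apply on an ordered lattice, with any unitary $u$. Take $M$ sites in each of $X_-$, $I$ and $X_+$. Let $u$ interchange $X_-$ and $X_+$ site by site, and act as $-1$ on $I$. If $\xi$ describes $k$ balls in $I$, then $\psi\wedge\xi$ evolves to $(-1)^k\,u\psi\wedge\xi=\xi\wedge u\psi$. The ordered clocks $(\phi,c_1,\dots,c_k)$ all tick, and the last one leaves. This is the action of the swap circuit of Ref.~\cite{bishop22}, apart from the one extra tick of the outgoing clock.

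\subsection{Dispersion between the mouths}

The solutions will be expressed through
\begin{equation}
A=PuP,\qquad b=Pu\psi .
\end{equation}
The operator $A$ on $L^2(I)$ takes a ball from one mouth to the other. It is known in optics as the Fox--Li operator of a plane resonator \cite{foxli}. The vector $b$ is the part of the incoming packet that would enter the wormhole directly, as in class~III. We need three properties of the kernel (\ref{eq:u}), and use standard facts about singular values and determinants from Ref.~\cite{simon}.

First, $A$ is trace class. Up to multiplication by phases in $x$ and in $y$, its kernel is $(2\pi)^{-1/2}e^{-ixy}$, with $|xy|\le c\equiv\pi F/2$. The first $n$ Taylor terms of the exponential give an operator of rank at most $n$, and the remainder is bounded by $c^n/n!$. Hence the singular values $s_1\ge s_2\ge\cdots$ of $A$ satisfy $s_{n+1}\le\sqrt F\,c^n/n!$. Integrating the kernel gives
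\begin{equation}
\sum_js_j^2=F,\qquad \tr A=e^{-i\pi/4}\sqrt F .
\label{eq:traces}
\end{equation}
The trace norm $\varepsilon_k=\|\Lambda^kA\|_1$ is the sum of $\prod_is_{n_i+1}$ over $0\le n_1<\dots<n_k$. Put $n_i=i-1+m_i$, use $n_i!\ge(i-1)!\,m_i!$, and sum over all $m_i\ge0$. This yields
\begin{equation}
\varepsilon_k\le\big(\sqrt F e^c\big)^k\prod_{i=0}^{k-1}\frac{c^i}{i!}
=e^{-\frac12k^2\ln k+O(k^2)}
\label{eq:eps}
\end{equation}
at fixed $F$.

Second, no input is captured with certainty. Let $J=\mathbb C\psi\oplus L^2(I)$, and let $B$ be the restriction of $Pu$ to $J$. It differs from $A$ by an operator of rank at most one, so it is trace class and attains its norm. If $\|B\|=1$, then some nonzero $v\in J$ has $uv$ supported in $I$. By Eq.~(\ref{eq:u}), $v=u^\dagger(uv)$ is then an entire function. It vanishes on $X_+$, which is a contradiction. Thus $\|A\|\le\|B\|<1$, and
\begin{equation}
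\delta\equiv\det(1-B^\dagger B)=\det\big(1-AA^\dagger-\proj b\big)>0 .
\label{eq:delta}
\end{equation}

Third, $P_-u\psi\ne0$. Up to a phase factor, $u\psi$ is the Fourier transform of a nonzero $L^2$ function supported on a half-line. By the theorem of F.~and M.~Riesz, such a transform cannot vanish on a set of positive measure.

\section{Continuum solutions}

\subsection{D-CTC solutions}\label{sec:D}

We work directly in the continuum. Define the operator
\begin{equation}
\gamma=\sum_{j\ge0}A^j\proj b\,(A^\dagger)^j ,
\end{equation}
which is trace class because $\|A\|<1$. We shall prove the following for every $F>0$, every packet $\psi$ and every clock.
\begin{enumerate}[label=(\roman*)]
\item There is exactly one fixed point $\theta_*$, and $\T^t[\theta]\to\theta_*$ in trace norm for every seed $\theta$.
\item The number $n$ of balls in $\theta_*$ has the generating function
\begin{equation}
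\mathrm E[z^n]=\det[1+(z-1)\gamma].
\label{eq:count}
\end{equation}
\item Let $\nu(k)$ be the expected number of outgoing balls that have made $k$ loops. Then $\sum_k\nu(k)=1$ and $\sum_{k\ge j}\nu(k)\le(1-\delta)^j$, and the mean loop count is
\begin{equation}
\mathrm E_{\mathrm D}[k]\equiv\sum_kk\,\nu(k)=\sum_{j\ge0}\|A^jb\|^2\le\frac{\|b\|^2}{1-\|A\|^2}.
\label{eq:ED}
\end{equation}
\end{enumerate}
Expected numbers appear in (iii) because a D-CTC conserves the number of CR balls only on average.

\subsubsection{Uniqueness and the equivalent circuit picture}

The main point is that the wormhole empties in one round with probability at least $\delta$, however many balls it holds. On the whole line, the projection onto an empty CV region is $\Lambda(Q)$. Before the evolution it corresponds to $\Lambda(u^\dagger Qu)$, which conserves number and does not act on the clocks. With $n$ CV balls, the spatial input lies in $\Lambda^{n+1}J$, where this operator compresses to $\Lambda^{n+1}(1-B^\dagger B)$. Each eigenvalue of the latter is a product of $n+1$ of the eigenvalues of $1-B^\dagger B$, all of which lie in $(0,1]$. It is therefore at least $\delta$, and
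\begin{equation}
\tr\big(\Omega\,\T[\theta]\big)\ge\delta\quad\text{for every state }\theta .
\label{eq:doeblin}
\end{equation}
This is a version of Doeblin's condition for Markov chains.

Choose a CR basis whose vectors $e$ have definite numbers $n_\pm$ of balls in $X_\pm$. The Kraus operators $K_e=\bra eU\ket{\psi,\phi}$ of $\T$ then change the CV number by exactly $1-n_--n_+$. Thus $\T$ preserves the set of states that are block diagonal in that number. The vacuum block is one-dimensional, so for such states Eq.~(\ref{eq:doeblin}) says that $\T[\theta]-\delta\Omega$ is positive, with trace $1-\delta$. Applying this to the normalised positive and negative parts of $\theta-\theta'$ gives
\begin{equation}
\|\T[\theta]-\T[\theta']\|_1\le(1-\delta)\|\theta-\theta'\|_1 .
\end{equation}
By the contraction principle, there is a unique block-diagonal fixed point $\theta_*$, and it attracts all block-diagonal states.

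It remains to show that coherences between different numbers decay. Let the unit vectors $\xi$ and $\eta$ contain $n$ and $n'>n$ balls. Then $\T^t[\ket\xi\bra\eta]$ is a sum of terms $K\ket\xi\bra\eta K^\dagger$, where $K=K_{e_t}\cdots K_{e_1}$. If a sequence of Kraus operators brings $\eta$ to the vacuum sector at any step, it annihilates $\xi$, whose number would have to be negative. Hence only sequences that never empty $\eta$ contribute. Iterating Eq.~(\ref{eq:doeblin}) shows that $\sum\|K\eta\|^2\le(1-\delta)^t$ over these sequences. Since $\sum\|K\xi\|^2\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}
\big\|\T^t[\ket\xi\bra\eta]\big\|_1\le(1-\delta)^{t/2}.
\end{equation}
Finite mixtures of vectors with bounded number therefore converge to $\theta_*$. These are dense among all states, and $\T$ does not increase trace distances. This proves (i).

\subsubsection{Occupation of the wormhole}

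Start the iteration from the vacuum and trace out the clocks. The spatial state then evolves autonomously, by Eq.~(\ref{eq:U}). For a finite-rank operator $0\le\kappa\le1$, let $\rho_\kappa$ be the mixture of Slater determinants in which the eigenvectors of $\kappa$ are occupied independently, with the eigenvalues as probabilities. This quasi-free state is characterised, among block-diagonal states of bounded number, by
\begin{equation}
\tr[\rho_\kappa\Lambda(1+Y)]=\det(1+\kappa Y)
\end{equation}
for all bounded $Y$ \cite{dierckx}.

Adding the incoming ball replaces $\kappa$ by $\kappa+\proj\psi$, and the evolution conjugates this by $u$. The observable $\Lambda(1+Y)$ on the CV factor is $\Lambda(1+PYP)$ on the whole line. So after tracing out the CR region the state is again quasi-free, with
\begin{equation}
\kappa\longmapsto A\kappa A^\dagger+\proj b .
\end{equation}
Starting from $\kappa=0$, the iterates converge to $\gamma$ in trace norm. Taking $Y=z-1$ with $0\le z\le1$ and using (i) proves (ii). In particular $\mathrm E[n]=\tr\gamma$.

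\subsubsection{Loop count}

Consider states of the form
\begin{equation}
\sum_{\ell}\rho_\ell\otimes\proj{\phi^{(\ell_1)}}\otimes\dots\otimes\proj{\phi^{(\ell_n)}},
\label{eq:form}
\end{equation}
where $\ell$ runs over finite lists $1\le\ell_1<\dots<\ell_n$, and each $\rho_\ell$ is a positive operator on $\Lambda^nL^2(I)$. In one round the list becomes $(1,\ell_1+1,\dots,\ell_n+1)$, and then loses its first $n_-$ and last $n_+$ entries. Tracing out the CR region measures $n_\pm$, so the form (\ref{eq:form}) is preserved. The rule that updates the $\rho_\ell$ does not involve the clock.

For an ideal clock, where $R$ is the shift on $\ell^2(\mathbb Z)$ and $\phi$ is a basis vector, these states form a closed set containing the vacuum. By (i), $\theta_*$ belongs to it. The same $\rho_\ell$ give a fixed point for any other clock, which must be $\theta_*$ by uniqueness. The label of a CV ball is the number of loops it has made.

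Let $q_j$ be the probability that the label $j$ is present in $\theta_*$, and put $q_0=1$ for the incoming ball. That label can be present only if the wormhole was occupied after each of the last $j$ rounds, so $q_j\le(1-\delta)^j$. A ball with label $k$ either leaves, having made $k$ loops, or reappears with label $k+1$. Stationarity then gives $\nu(k)=q_k-q_{k+1}$. Consequently $\sum_{k\ge j}\nu(k)=q_j$, and
\begin{equation}
\sum_kk\,\nu(k)=\sum_{j\ge1}q_j=\mathrm E[n]=\tr\gamma ,
\end{equation}
because the labels in a list are distinct. This identity, an instance of Little's law for queues \cite{little}, completes the proof of (iii).

\subsection{P-CTC solutions}\label{sec:P}

The teleportation protocol needs a finite-dimensional CV space. Let the clock have finite dimension $N$, divide $I$ into $M$ equal cells, and let $P_M$ project onto the functions that are constant on each cell. Balls with wave functions in this subspace span a copy of $(\mathbb C\oplus\mathcal C)^{\otimes M}$, which is the $M$-mode bundle of Ref.~\cite{bishop22}. Let $\Pi_M$ be the projection onto it. Preparing and postselecting the \emph{maximally} entangled state of this bundle implements
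\begin{equation}
W_M=\tr_\CV[\Pi_MU].
\end{equation}
The argument below uses only that $P_M\to P$ strongly, so any other such choice of modes has the same limit.

Define the coefficients $a_k=\tr\Lambda^kA$ of the Fredholm determinant
\begin{equation}
G(z)=\det(1-zA)=\sum_{k\ge0}(-z)^ka_k ,
\end{equation}
and the outgoing wave functions
\begin{equation}
\Psi_k=\sum_{j=0}^k(-1)^ja_j\,Qu(Pu)^{k-j}\psi .
\label{eq:Psi}
\end{equation}
We shall prove that $W_M\ket{\psi,\phi}$ converges in norm as $M\to\infty$, with the limit
\begin{align}
W\ket{\psi,\phi}&=\sum_{k\ge0}P_+\Psi_k\otimes\phi^{(k+1)}\nonumber\\
&\quad+\sum_{k\ge0}(-\tr R)^kP_-\Psi_k\otimes\phi^{(1)} .
\label{eq:W}
\end{align}

Let $e_1,\dots,e_M$ be an orthonormal basis of the range of $P_M$. For a subset $S$ of the indices, let $e_S$ be the corresponding ordered wedge product. Since $U$ conserves number, exactly one CR ball leaves in every term of the trace. Define $\Psi_k^M$ in the range of $Q$ by requiring that
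\begin{equation}
\langle\chi|\Psi^M_k\rangle=(-1)^k\sum_{|S|=k}\bra{\chi\wedge e_S}\Lambda^{k+1}u\ket{\psi\wedge e_S}
\label{eq:PsiM}
\end{equation}
for all $\chi$ in that range. In the sector with $k$ CV balls there are two cases.

If the outgoing ball is on the right, the final spatial state is $e_S\wedge\chi=(-1)^k\chi\wedge e_S$, so the spatial trace is $\langle\chi|\Psi^M_k\rangle$. The first $k$ of the clocks $(\phi,c_1,\dots,c_k)$ stay and the last one leaves. Their trace over an orthonormal basis is
\begin{equation}
\sum_{c_1,\dots,c_k}R\ket{c_k}\bra{c_k}R\ket{c_{k-1}}\cdots\bra{c_1}R\ket\phi=R^{k+1}\ket\phi .
\end{equation}
If the outgoing ball is on the left, the spatial trace is $(-1)^k\langle\chi|\Psi^M_k\rangle$. The first clock now leaves, and the other $k$ close on themselves, which gives $(\tr R)^kR\ket\phi$. Hence $W_M\ket{\psi,\phi}$ has the form (\ref{eq:W}) with $\Psi^M_k$ in place of $\Psi_k$.

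Each matrix element in Eq.~(\ref{eq:PsiM}) is a determinant of one-ball amplitudes. Put $A_M=P_MAP_M$. Expansion in the last $M$ columns, followed by the Schur complement formula, gives for $|z|<1$
\begin{align}
\sum_kz^k\langle\chi|\Psi^M_k\rangle
&=\det\begin{pmatrix}\bra\chi u\ket\psi&-z\bra\chi uP_M\\ P_M\ket b&1-zA_M\end{pmatrix}\nonumber\\
&=\det(1-zA_M)\,\bra\chi u(1-zP_Mu)^{-1}\ket\psi .
\label{eq:gen}
\end{align}
Thus $\Psi^M_k$ is given by Eq.~(\ref{eq:Psi}) with $A_M$ and $P_M$ in place of $A$ and $P$. Because $A$ is trace class, $A_M\to A$ in trace norm, and so $\Psi^M_k\to\Psi_k$ for each $k$.

To pass to the limit in the sums we need a uniform bound. For a unit vector $\chi$, we may replace $u$ in Eq.~(\ref{eq:PsiM}) by the contraction
\begin{equation}
\tilde A=(P+\proj\chi)\,u\,(P+\proj\psi).
\end{equation}
The families $\chi\wedge e_S$ and $\psi\wedge e_S$ are both orthonormal, so the sum is at most $\|\Lambda^{k+1}\tilde A\|_1$ in modulus. Since $\tilde A-A$ has rank at most two, the singular values of $\tilde A$ are bounded in order by $1,1,s_1,s_2,\dots$. It follows that
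\begin{equation}
\|\Psi^M_k\|\le\varepsilon_{k-1}+2\varepsilon_k+\varepsilon_{k+1}
\label{eq:uniform}
\end{equation}
for all $M$ and $\psi$, with $\varepsilon_{-1}=0$. By Eq.~(\ref{eq:eps}), this decays faster than any exponential. Dominated convergence now proves Eq.~(\ref{eq:W}).

\subsection{Probabilities}

For an orthogonal clock $\tr R=0$, and the second line of Eq.~(\ref{eq:W}) reduces to $P_-u\psi\otimes\phi^{(1)}$. We showed that this is nonzero, so the P-CTC output can always be normalised.

The clock reads the loop count modulo $N$. By Eq.~(\ref{eq:uniform}), the terms with $k\ge N$ have a total norm that vanishes faster than any power of $N$, uniformly in $M$. Hence, as $M$ and $N$ tend to infinity in any manner, the distribution of readings converges with all its moments to
\begin{equation}
\mathrm{Pr}_{\mathrm P}(k)\propto
\begin{cases}\|Qu\psi\|^2,&k=0,\\ \|P_+\Psi_k\|^2,&k\ge1.\end{cases}
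\label{eq:prob}
\end{equation}
Equations~(\ref{eq:eps}) and (\ref{eq:uniform}) give
\begin{equation}
\mathrm{Pr}_{\mathrm P}(k)\le\exp[-k^2\ln k+O(k^2)] .
\end{equation}
Every moment is therefore finite for every packet and every $F$.

The two solutions generalise the two laws in Eq.~(\ref{eq:old}). The D-CTC binomial has the generating function (\ref{eq:count}) with $\gamma$ equal to $1-g$ times the $M\times M$ identity. In the present model, $\gamma$ is fixed by the dynamics. For the lattice of Sec.~\ref{sec:circuit} we have $A=-1$ and $b=0$, so Eq.~(\ref{eq:gen}) gives $\Psi_k=\binom Mk u\psi$ and reproduces the P-CTC law.

\section{Behaviour in the limit of a fast packet}\label{sec:limit}

Class~III trajectories are negligible, as assumed in Ref.~\cite{bishop22}, when the packet crosses from $X_-$ to $X_+$ well within the time $\Delta t$. To reach this regime, take $\psi=e^{ipx}\psi_0$ and let $p\to\infty$ at fixed $F$. Since $|(u\psi)(x)|=|(u\psi_0)(x-p)|$, both $b$ and $P_-u\psi$ tend to zero.

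\subsection{Limiting behaviour for D-CTCs}

The operator $A$ does not depend on the packet, so Eq.~(\ref{eq:ED}) gives $\mathrm E_{\mathrm D}[k]\to0$. By (ii), the unique fixed point tends to the vacuum. Deutsch's prescription thus selects the undisturbed trajectory, without any appeal to maximum entropy or to a choice of seed.

\subsection{Limiting behaviour for P-CTCs}

All terms of Eq.~(\ref{eq:Psi}) with $j<k$ contain $b$ and vanish in the limit. The bound (\ref{eq:uniform}) is independent of $\psi$, so Eq.~(\ref{eq:prob}) converges with all its moments to
\begin{equation}
\mathrm{Pr}_{\mathrm P}(k;F)=\frac{|a_k|^2}{Z},\qquad Z=\sum_{k\ge0}|a_k|^2 .
\label{eq:fast}
\end{equation}
This law depends on $F$ alone. By Eq.~(\ref{eq:traces}), one loop is exactly $F$ times as likely as none. Let $\mu$ denote its mean. For small $F$, Eq.~(\ref{eq:eps}) gives $\mu=F/(1+F)+O(F^4)$. We now show that
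\begin{align}
\mu&\le\frac F2+\frac13\ln(50F+25)+\frac74&&(F>0),\label{eq:upper}\\
\mu&\ge\frac{\sqrt F-5}{\ln F}&&(F\ge4).\label{eq:lower}
\end{align}
Below, $\langle\cdot\rangle$ denotes the average over the circle $z=e^{i\alpha}$.

For the upper bound, write $G(z)=\prod_j(1-z\lambda_j)$, where the $\lambda_j$ are the eigenvalues of $A$ and $|\lambda_j|<1$. Parseval's identity gives $Z=\langle|G|^2\rangle$ and $\mu Z=\langle|G|^2\,\mathrm{Re}(zG'/G)\rangle$. As in the theory of the Erd\H{o}s--Lax inequality \cite{lax}, we apply $\mathrm{Re}[w/(1+w)]\le|w|/(1+|w|)$, valid for $|w|<1$, to each factor of $G$. We obtain
\begin{equation}
\mu\le\sum_j\frac{|\lambda_j|}{1+|\lambda_j|}\le\sum_j\frac{s_j}{1+s_j}\le\frac F2+\sum_js_j(1-s_j).
\label{eq:chain}
\end{equation}
The second step is Weyl's inequality \cite{simon}, which applies because $e^x/(1+e^x)$ is increasing and convex for $x\le0$. The third uses $s/(1+s)\le s^2/2+s(1-s)$ on $[0,1]$, together with Eq.~(\ref{eq:traces}).

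The numbers $s_j^2$ are the eigenvalues of the kernel $\sin[c(x-y)]/\pi(x-y)$ on $[-1,1]$, with $c=\pi F/2$. Karnik, Romberg and Davenport \cite{karnik} proved that for all $c>0$ and $0<\epsilon<1/2$, the number of these eigenvalues in $(\epsilon,1-\epsilon)$ is at most
\begin{equation}
\mathcal N(\epsilon)=\frac2{\pi^2}\ln\Big(\frac{100c}{\pi}+25\Big)\ln\frac5{\epsilon(1-\epsilon)}+7 .
\end{equation}
If $s(1-s)>y>0$, then $y<1/4$ and $y^2<s^2<1-y^2$. The last sum in Eq.~(\ref{eq:chain}) is therefore at most $\int_0^{1/4}\mathcal N(y^2)\,dy$. Moreover,
\begin{align}
\int_0^{1/4}\ln\frac{5}{y^2(1-y^2)}\,dy&\le\frac14\ln\frac{16}{3}+\frac{1+\ln4}{2}\nonumber\\
&<\frac{\pi^2}{6},
\end{align}
which proves Eq.~(\ref{eq:upper}).

For the lower bound, use $\ln G(z)=-\sum_{n\ge1}z^n\tr(A^n)/n$, which converges absolutely for $|z|\le1$. Let $h=1+\cos(\alpha-\alpha_0)$, so that $\langle h\rangle=1$ and $0\le h\le2$. For a suitable $\alpha_0$ we have $\langle h\ln|G|^2\rangle=|\tr A|=\sqrt F$. Jensen's inequality then gives
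\begin{equation}
Z\ge\tfrac12\langle h|G|^2\rangle\ge\tfrac12e^{\sqrt F}.
\label{eq:Z}
\end{equation}
For $n\ge2$ we have $|\tr A^n|\le\sum_js_j^2=F$. On the circle $|z|=F^{-1/2}\le1/2$ this implies $|\ln G|\le2$, and hence $\sum_k|a_k|^2F^{-k}\le e^4$. A second use of Jensen's inequality yields
\begin{equation}
F^{-\mu}\le\sum_kF^{-k}\,\mathrm{Pr}_{\mathrm P}(k;F)\le2e^{4-\sqrt F},
\end{equation}
and Eq.~(\ref{eq:lower}) follows.

The bound (\ref{eq:upper}) is the counterpart of the mean $M/2$ of the circuit, with the Fresnel number in place of the number of modes. The bound (\ref{eq:lower}) shows that the divergence returns as $F\to\infty$, which is the limit of no dispersion. By Eq.~(\ref{eq:Z}), the probability of no loop is at most $2e^{-\sqrt F}$, whereas for D-CTCs it tends to one.

\section{Other issues}\label{sec:other}

\subsection{Confined dispersion}

One may ask whether it would suffice to let the balls hop between the $M$ CV modes of the original circuit, with no possibility of escape. This corresponds to the lattice of Sec.~\ref{sec:circuit} with $A=-V$, where $V$ is an arbitrary $M\times M$ unitary. For an orthogonal clock with $N>M$, Eq.~(\ref{eq:gen}) gives
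\begin{equation}
\mathrm{Pr}_{\mathrm P}(k)\propto|\tr\Lambda^kV|^2 .
\end{equation}
The ratio of the probabilities of one loop and of none is $|\tr V|^2$. It equals the value $M^2$ of Eq.~(\ref{eq:old}) only if $V$ is a multiple of the identity. Every nontrivial $V$ therefore changes the P-CTC output. Thus the speculation of Ref.~\cite{bishop22}, which was based on calculations with a different type of gate for $M=2,3$, fails for this kind of dispersion too.

Confined dispersion does not, however, remove the divergence. Unitarity implies $|\tr\Lambda^{M-k}V|=|\tr\Lambda^kV|$, so the mean is exactly $M/2$ for every $V$. Nor does it make the D-CTC solution unique. For each $n\le M$, the state with $n$ balls, maximally mixed positions and clocks $\phi^{(1)},\dots,\phi^{(n)}$ is a fixed point. Both results of the continuum model rely on the spreading of the packet beyond the mouth.

\subsection{Scope}

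Our mouths are spacelike intervals, while those drawn in Ref.~\cite{bishop22} are extended in time. The two settings are related through the circuit, as shown in Sec.~\ref{sec:circuit}. The exact solution also depends on the balls being point-like and impenetrable in one dimension, since this is what preserves the order of the clocks. We have not treated finite collision strengths or higher dimensions. Finally, Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) leave a gap, and we have not determined the exact growth rate of $\mu$ at large $F$.

\section{Conclusion}\label{sec:conclusion}

We have solved a billiard-ball paradox in continuous space, with collisions, dispersion and direct entry into the wormhole all treated exactly. For D-CTCs the self-consistent state exists, is unique, and has the mean loop count (\ref{eq:ED}). For P-CTCs the unmodified protocol converges to the state (\ref{eq:W}). In both theories all moments of the loop count are finite, so neither needs to be regularised.

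The divergence found in Ref.~\cite{bishop22} can therefore be traced to the dispersionless approximation, and does not signal a failure of postselected teleportation. The two theories nevertheless remain far apart. A fast ball almost never travels in time according to D-CTCs, while according to P-CTCs it almost always does when the Fresnel number is large.

\end{document}
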